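\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,text={15cm,23cm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\OST}{\mathsf{OST}}
\newcommand{\OEP}{\mathsf{OST}(\mathbb E,\mathbb P)}
\newcommand{\OEPm}{\mathsf{OST}^-(\mathbb E,\mathbb P)}
\newcommand{\GB}{\mathsf{GB}_{<E_0}}
\newcommand{\NBG}{\mathsf{NBG}_{<E_0}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\Inac}{\mathsf{I}}
\newcommand{\oC}{\mathbb C}
\newcommand{\oD}{\mathbb D}
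\newcommand{\oE}{\mathbb E}
\newcommand{\oP}{\mathbb P}
\newcommand{\oR}{\mathbb R}
\newcommand{\oS}{\mathbb S}
\newcommand{\oU}{\mathbb U}
\newcommand{\ck}{\mathsf k}
\newcommand{\cs}{\mathsf s}
\newcommand{\ce}{\mathsf e}
\newcommand{\el}{\mathsf{el}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\dis}{\mathsf{dis}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\child}{\mathsf{child}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\andthen}{\mathbin{\&}}
\newcommand{\guard}[2]{\{\,#1\mid #2\,\}}

\begin{document}

\title{\bfseries $\OEPm\equiv\OEP$:\\[0.3ex]
  \normalfont\large the strength of full operational set theory without the choice operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feferman's operational set theory, with operations for power set and
unbounded existential quantification, is stronger than $\ZFC$: J\"ager
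proved it equiconsistent with the class theory $\NBG$. Its choice
operator turns a definition of a set into an operation that returns the
set, and this is how first-order Replacement is derived. Sato and
Zumbrunnen removed the operator, without loss of strength, from several
operational set theories that lack the unbounded quantifier. We remove
it from the full theory. The choice-free theory interprets $\NBG$, so
the theories with and without choice are equiconsistent. The proof
adapts a recursion that Carneiro introduced for type theory. Given only
a predicate that singles out an ordinal, the recursion returns the
ordinal, unless it meets a level $V_\eta$ that carries a model of the
class theory without global choice. The result has two limits. If
$\in$-induction is restricted to sets, the choice-free theory is
conservative over Zermelo set theory, whereas with choice it is
conservative over $\ZFC$. And over a proper class of inaccessible
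cardinals the choice operator does add consistency strength.
\end{abstract}

\section{Introduction}

\paragraph{The question.}
In Feferman's operational set theory $\OST$ \cite{feferman09} every set
is also a program. It can be applied to other sets, and the application
may diverge. Separation and Replacement are single axioms about two
operations $\oS$ and $\oR$. The full theory $\OEP$ adds a power set
operation $\oP$ and an operation $\oE$ that decides whether a total
predicate holds of some set. Like $\OST$ itself, it has a choice
operator $\oC$, which returns a witness for any predicate that has one.
Let $\OEPm$ be the theory without $\oC$, keeping the operations for
pairs and unions that are otherwise defined from it. What is its
consistency strength?

For the theory with $\oC$ this was settled by J\"ager. By means of
$\oE$, every first-order formula is decided by an operation. If
$\varphi(x,y)$ is functional, $\oC$ converts the decision procedure into
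an operation $x\mapsto y$, and $\oR$ forms its image on a set. So $\OEP$
contains $\ZFC$. It is in fact equiconsistent with $\NBG$, the extension
of von Neumann--Bernays--G\"odel class theory by full $\in$-induction
and by iterations of elementary comprehension longer than the ordinals
\cite{jaeger09}. Without $\oC$ the step from $\varphi$ to an operation is
missing. The operation $\oE$ reports that $y$ exists, but all it returns
is a truth value.

\paragraph{Earlier work on choice.}
Sato and Zumbrunnen \cite{sz15} showed that $\OST$ without choice is
$\Pi_1$-equivalent to Kripke--Platek set theory, and so is as strong as
$\OST$. They proved analogous results for the extensions by power set,
beta, limit and Mahlo operations. Their lower bounds pass through
intuitionistic theories, combining realizability, forcing and negative
interpretations. The operation $\oE$ is not among these extensions, and
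we know of no later work that determines the strength of $\OEPm$.

A gap of the same kind occurs in type theory without a description
operator. Carneiro \cite{carneiro26} recently showed that the Calculus
of Inductive Constructions with excluded middle proves the consistency
of $\ZF$ in spite of it. We use his method. A model of $\ZF$ would fall
short of the answer here, so the method has to be made to produce
classes as well as sets.

\paragraph{The result.}
Write $\GB$ for $\NBG$ without global choice. Both are defined in
Section~\ref{sec:models}.

\begin{theorem}\label{thm:main}
$\OEPm$ interprets $\NBG$, and is therefore equiconsistent with $\OEP$.
In more detail, $\OEPm$ proves a dichotomy whose two cases have the
following consequences.
\begin{enumerate}
\item The universe, with the total predicates as classes, satisfies
  $\GB$. In particular first-order Replacement holds.
\item For arbitrarily large $\eta$ the set $V_\eta$ satisfies $\GB$,
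  where the classes are the subsets of $V_\eta$ definable in
  $V_{\eta+1}$ with parameters from $V_\eta$.
\end{enumerate}
\end{theorem}

The $\Sigma_1$ and $\Pi_1$ theorems of $\NBG$, among them the consistency
of $\ZFC$, are theorems of $\OEPm$ (Corollary~\ref{cor:cons}). Yet
Replacement itself is not provable, assuming large cardinals
(Proposition~\ref{prop:inac}).

\paragraph{The mechanism.}
Say that a predicate $g$ \emph{describes} an ordinal $\eta$ if it is total
and true of $\eta$ alone. We want to compute $\eta$ from $g$. Although
$\eta$ is not at hand, $\oE$ answers every first-order question about it.
So from $g$ we can build descriptions of the smaller ordinals that are
definable from $\eta$, compute these recursively, and take their strict
supremum. Three ideas from \cite{carneiro26} make this work.
\begin{itemize}
\item A recursive call is \emph{guarded} by a statement about $\eta$, and
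  is made only if the statement is true.
\item The calls are \emph{adaptive}. The first returns an ordinal
  $\nu<\eta$, and the others are indexed by $\omega\times V_{\nu+1}$.
\item \emph{Every} definition with a parameter in $V_{\nu+1}$ gets a call,
  so that nothing is chosen. If no $\nu$ makes the defined ordinals
  cofinal in $\eta$, the computation may fail, but then $V_\eta$ is a model.
\end{itemize}

We depart from \cite{carneiro26} in three ways. Descriptions are objects
of the theory, so the recursion takes them as arguments and needs no
tree of paths and no accessibility predicate. Definitions are evaluated
in $V_{\eta+1}$ instead of $V_\eta$, so that a failure at $\eta$ yields a
model of the class theory. And the recursion stops at a threshold that
is given as a parameter, so that the second case of the dichotomy gives
models of unbounded rank.

\paragraph{The induction must be full.}
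Termination is proved by $\in$-induction on the described ordinal, for a
formula that mentions application. This cannot be avoided. J\"ager
\cite{jaeger07} showed that $\OEP$ with $\in$-induction restricted to
sets is a conservative extension of $\ZFC$. Without choice the outcome is
quite different.

\begin{theorem}\label{thm:restricted}
If $\in$-induction in $\OEPm$ is replaced by the axiom of Foundation, the
resulting theory is a conservative extension of Zermelo set theory with
Foundation.
\end{theorem}

Thus under restricted induction the choice operator accounts for the
whole distance from Zermelo set theory to $\ZFC$, and under full
induction it contributes no consistency strength at all.

\paragraph{What is assumed.}
Apart from textbook facts about combinators, saturated models and $L$, we
use J\"ager's two theorems just quoted. The proofs below have not been
machine-checked.

\section{Sets and operations}\label{sec:sets}

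\paragraph{The theory.}
The language has $\in$, $=$, a constant $\omega$, application (written by
juxtaposition and associated to the left), a definedness predicate
$t\dn$, and constants
\[\ck,\ \cs,\ \top,\ \bot,\ \el,\ \non,\ \dis,\ \ce,\ \oE,\ \oD,\ \oU,\ \oP,\ \oS,\ \oR.\]
The logic is the classical logic of partial terms \cite{beeson85}.
Variables and constants are defined. An application is defined, and an
atomic formula is true, only if its subterms are defined. The formula
$s\simeq t$ says that $s=t$ if either side is defined. The \emph{truth
values} are $\top$ and $\bot$. An operation $f$ is \emph{definite on $a$}
if $fx$ is a truth value for every $x\in a$. It is \emph{definite}, or a
total predicate, if this holds for every $x$. The axioms of $\OEPm$ are
as follows.
\begin{enumerate}
\item $\ck\ne\cs$, $\ck xy=x$, $\cs xy\dn$ and $\cs xyz\simeq xz(yz)$.
\item Extensionality; there is an empty set; $\omega$ is the least set that
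  contains $\emptyset$ and is closed under successor; $\in$-induction for
  all formulas of the language.
\item $\top\ne\bot$. The term $\el\,xy$ is the truth value of $x\in y$. On
  truth values, $\non$ is negation and $\dis$ is disjunction.
\item If $f$ is definite on $a$, then $\ce fa$ is the truth value of
  $\exists x{\in}a\ fx=\top$. If $f$ is definite, then $\oE f$ is the truth
  value of $\exists x\ fx=\top$.
\item $\oD xy=\{x,y\}$, $\oU x=\bigcup x$ and $\oP x=\mathcal P(x)$.
\item If $f$ is definite on $a$, then $\oS fa=\{x\in a: fx=\top\}$. If
  $fx\dn$ for all $x\in a$, then $\oR fa=\{fx:x\in a\}$.
\end{enumerate}
The theory $\OEP$ has in addition a constant $\oC$ and the axiom
$\exists x\,(fx=\top)\to f(\oC f)=\top$. It is usually presented with set
existence axioms for pairs and unions, from which $\oD$ and $\oU$ are
obtained by $\oC$. In either presentation it interprets $\OEPm$.

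The axioms in (1) give abstraction and recursion \cite{beeson85}. For
every term $t$ there is a term $\lambda x.t$ which is \emph{always
defined} and satisfies $(\lambda x.t)x\simeq t$. For every term $t(F,x)$,
possibly with parameters, there is a defined term $F$ with
$Fx\simeq t(F,x)$. Until Section~\ref{sec:ind} we argue in $\OEPm$ unless
we say otherwise.

\paragraph{Deciding formulas.}
Call a term \emph{total} if it is provably defined for all values of its
variables. A formula is \emph{elementary} in the free variables $\bar g$
if it is built by connectives and quantifiers from formulas $t\in t'$,
$t=t'$ and $g_it=\top$, where $t$ and $t'$ are total.

\begin{lemma}\label{lem:decide}
For each formula $A$ elementary in $\bar g$ there is a term $[A]$, with
the same free variables, that is the truth value of $A$ whenever the
$\bar g$ are definite.
\end{lemma}
\begin{proof}
Take $\el\,tt'$ for $t\in t'$ and $g_it$ for $g_it=\top$. Express equality
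by membership, using Extensionality, and use $\non$ and $\dis$ for the
connectives. For $\exists x\,A$ take $\oE(\lambda x.[A])$. The operation
$\lambda x.[A]$ is definite by the induction hypothesis.
\end{proof}

\paragraph{Operations.}
We write
\[\{x\in a:A\}:=\oS(\lambda x.[A])\,a,\qquad
\textstyle\bigcup_{x\in a}t:=\oU(\oR(\lambda x.t)\,a).\]
The second term is defined as soon as $t$ is defined for each $x\in a$.
There are now total terms for $\emptyset$, $1$, $x\cup y$, the successor
$x+1$, the Kuratowski pair $\langle x,y\rangle$ and the product
$a\times b$. The term
$\pi_0u:=\oU\{x\in\oU(\oU u):\exists y\ u=\langle x,y\rangle\}$ is total
and gives the first projection on pairs, and $\pi_1$ is similar. The
axioms of Zermelo set theory hold, with Separation for formulas
elementary in definite operations. So far no induction has been used.

We need two \emph{guards}. For a fresh variable $z$ put
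\[\guard tA:=\textstyle\bigcup_{z\in\{z\in1:A\}}t,\qquad
A\andthen t:=\ce(\lambda z.t)\{z\in1:A\}.\]
Suppose that $[A]$ is a truth value. If $A$ is false, the two terms have
the values $\emptyset$ and $\bot$, \emph{even if $t$ is undefined}. If $A$
is true, the first equals $t$ when $t$ is defined, and the second equals
$t$ when $t$ is a truth value.

The recursions
\[\rk x\simeq\textstyle\bigcup_{y\in x}(\rk y+1),\qquad
V_x\simeq\bigcup_{y\in x}\oP V_y\]
define total terms, by $\in$-induction. The usual inductions show that
$\rk x$ is an ordinal and that $x\in V_\alpha$ iff $\rk x<\alpha$. By
$\oR$, the sequence $\langle V_\beta:\beta\le\alpha\rangle$ is a set. Hence
$V_\alpha$ and $\rk x$ have their usual first-order definitions, and these
definitions are correct in $V_{\eta+1}$, for arguments in $V_\eta$, when
$\eta$ is a limit ordinal.

\section{The recursion on descriptions}\label{sec:rec}

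\paragraph{The idea.}
An ordinal $\eta$ is the union of $\xi+1$ over any cofinal set of
$\xi<\eta$. To form this union with $\oR$ we need an index set that has
already been computed, and a way to compute the $\xi$ belonging to each
index. The recursion below supplies both, relative to a rule that
assigns ordinals to indices. The rule is fixed in
Section~\ref{sec:rule}.

\begin{definition}
A \emph{rule} is an elementary formula $r(\eta,w,\xi)$, with no other free
variables, which provably implies that $\xi<\eta$ are ordinals and
provably determines $\xi$ from $\eta$ and $w$. When it holds, the
\emph{label} $w$ \emph{names} $\xi$ at $\eta$. Put
$W_\nu:=\omega\times V_{\nu+1}$.

An ordinal $\eta$ is \emph{reached from} $\nu$ if $\nu<\eta$ and for every
$\zeta<\eta$ some label in $W_\nu$ names at $\eta$ an ordinal $\xi\ge\zeta$.
It is \emph{reachable} if it is reached from some $\nu$, and then the
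least such $\nu$ is its \emph{base}. It is \emph{unreachable} if
$\eta>\omega$ and it is not reachable.
\end{definition}

All these notions are elementary. Recall that $g$ describes $\eta$ if $g$
is definite and $gx=\top$ holds exactly for $x=\eta$. Define
\begin{align*}
\base(g)&:=\lambda\nu.\,[\exists\eta\,(g\eta=\top\wedge\nu\text{ is the base of }\eta)],\\
\child(g,w)&:=\lambda\xi.\,[\exists\eta\,(g\eta=\top\wedge r(\eta,w,\xi))].
\end{align*}
Suppose that $g$ describes $\eta$. By Lemma~\ref{lem:decide}, if $\eta$ is
reachable then $\base(g)$ describes its base, and if $w$ names $\xi$ at
$\eta$ then $\child(g,w)$ describes $\xi$.

\paragraph{The recursion.}
The parameter $\gamma$ in the next definition is a threshold. An ordinal
below it is obtained directly, as a subset of $\gamma$.

\begin{definition}\label{def:F}
Let $F_\gamma$ be given by the recursion theorem, so that
\begin{align*}
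F_\gamma g\simeq{}&\{\xi\in\gamma:\exists\eta{\in}\gamma\,(g\eta=\top\wedge\xi\in\eta)\}\\
&\cup\ \guard{\textstyle\bigcup_{w\in X}(F_\gamma\,\child(g,w)+1)}
{\exists\eta\,(g\eta=\top\wedge\eta\notin\gamma)},
\end{align*}
where $X$ abbreviates the term
\[\{w\in W_{F_\gamma\base(g)}:\exists\eta\,\exists\xi\,(g\eta=\top\wedge r(\eta,w,\xi))\}.\]
\end{definition}

All recursive calls, including the one in $X$, lie inside the guard.

\begin{lemma}\label{lem:mat}
Let $\gamma$ and $\eta$ be ordinals, and suppose that every $\mu$ with
$\gamma\le\mu\le\eta$ is reachable. If $g$ describes $\eta$, then
$F_\gamma g=\eta$.
\end{lemma}
\begin{proof}
Fix $\gamma$. We use induction on $\eta$, with $g$ universally quantified.
The hypothesis on $\eta$ passes to all smaller ordinals.

If $\eta<\gamma$, the first set in Definition~\ref{def:F} is $\eta$. The
guard is false, so the second set is empty.

If $\eta\ge\gamma$, the first set is empty and the guard is true. The
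ordinal $\eta$ has a base $\nu<\eta$, described by $\base(g)$, so
$F_\gamma\base(g)=\nu$ by the induction hypothesis. Therefore $X$ is
defined, and consists of the labels in $W_\nu$ that name an ordinal at
$\eta$. For $w\in X$ let $\xi_w<\eta$ be that ordinal. The induction
hypothesis gives $F_\gamma\,\child(g,w)=\xi_w$. So the union over $X$ is
defined and equals $\bigcup_{w\in X}(\xi_w+1)$. This is included in
$\eta$, and it includes $\eta$ because $\eta$ is reached from $\nu$.
\end{proof}

\section{Collection from descriptions}\label{sec:coll}

Suppose that each $x\in a$ has a witness. The least level at which a
witness appears has a description that depends on $x$ by a term. So the
recursion can be run for all $x\in a$ at once, under $\oR$.

\begin{theorem}\label{thm:dich}
For any rule, either there are arbitrarily large unreachable ordinals, or
Collection holds for every formula $A$ elementary in definite operations:
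\[\forall x{\in}a\,\exists y\,A(x,y)\ \to\ \exists b\,\forall x{\in}a\,\exists y{\in}b\ A(x,y).\]
\end{theorem}
\begin{proof}
If the unreachable ordinals are bounded, take $\gamma>\omega$ above all of
them. Every ordinal $\mu\ge\gamma$ is then reachable. Assume
$\forall x{\in}a\,\exists y\,A(x,y)$, and put
\[g_x:=\lambda\eta.\,[\eta\text{ is the least ordinal with }\exists y{\in}V_\eta\ A(x,y)].\]
For each $x\in a$ this describes an ordinal $\eta_x$, and
$F_\gamma g_x=\eta_x$ by Lemma~\ref{lem:mat}. Hence
$\beta:=\bigcup_{x\in a}F_\gamma g_x$ is defined. It is an ordinal and
bounds all the $\eta_x$. Take $b:=V_\beta$.
\end{proof}

\section{Definability in the next level}\label{sec:rule}

We now choose the rule so that an unreachable ordinal is useful. The
models we need must be closed under transfinite iterations of first-order
definability. The result of such an iteration over $V_\eta$ is in general
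not definable in $V_\eta$. It is, however, the unique solution of a
recursion equation, so one quantifier over subsets of $V_\eta$ defines
it. We therefore evaluate definitions in $V_{\eta+1}$.

\begin{definition}\label{def:rule}
Let $r(\eta,w,\xi)$ hold if $\eta$ is an ordinal, $w=\langle n,p\rangle$
with $p\in V_\eta$, the number $n$ codes an $\in$-formula $\psi(u,v)$, and
$\xi$ is the only ordinal below $\eta$ with $V_{\eta+1}\models\psi(\xi,p)$.
\end{definition}

Satisfaction in a set is definable in Zermelo set theory, and
$V_{\eta+1}$ is a total term, so this is a rule. It is the rule meant from
now on. Note that $V_\eta$ is definable in $V_{\eta+1}$, as the collection
of the sets that belong to some set.

\paragraph{Example.}
Suppose that $\omega_1$ exists and that $g$ describes it, and let
$\gamma=\omega+1$. Every countable ordinal is the order type of a relation
$p\in V_{\omega+1}$, so it is named at $\omega_1$ by a label in $W_\omega$.
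The base of $\omega_1$ is therefore at most $\omega$, and the first call
finds it by Separation from $\gamma$. If the base is $\omega$, the
remaining calls include one for each well-ordering $p$ of $\omega$, with
the description ``the order type of $p$''. None of these calls receives a
bound on its value.

\begin{lemma}\label{lem:bound}
Let $\eta$ be unreachable. Then $\eta$ is a limit ordinal. If
$G\subseteq V_\eta$ is a function definable in $V_{\eta+1}$ from a
parameter $q\in V_\eta$, and $a\in V_\eta$, then $G[a]\in V_\eta$.
\end{lemma}
\begin{proof}
If $\eta=\zeta+1$, then in $V_{\eta+1}$ the ordinal $\zeta$ is the one whose
successor is the largest ordinal. So $\zeta$ is named by a label
$\langle n,\emptyset\rangle\in W_0$, and $\eta$ is reached from $0$. Hence an
unreachable $\eta$ is a limit.

Let $\nu:=\max(\rk q,\rk a)+2$, so that $\nu<\eta$ and
$\langle q,x\rangle\in V_{\nu+1}$ for all $x\in a$. For $x\in a$ in the
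domain of $G$, the ordinal $\rk G(x)$ is definable in $V_{\eta+1}$ from
$\langle q,x\rangle$. It is therefore named at $\eta$ by a label in $W_\nu$.
Since $\eta$ is not reached from $\nu$, some $\zeta<\eta$ exceeds all the
ordinals so named. Thus $G[a]\subseteq V_\zeta$, and
$G[a]\in V_{\zeta+1}\subseteq V_\eta$.
\end{proof}

\section{The class theory and its models}\label{sec:models}

\paragraph{Long orders.}
For a linearly ordered class $O$, let $\omega^O$ be the class of finite
weakly decreasing sequences from $O$. It is ordered lexicographically,
with a proper initial segment counting as smaller. Let $\Omega_0$ consist
of the ordinals and one further element on top, say $\{1\}$, and let
$\Omega_{n+1}:=\omega^{\Omega_n}$. For each standard $n$, the class
$\Omega_n$ and its order have $\Delta_0$ definitions.

\paragraph{The axioms.}
The theory $\GB$ has sorts for sets and classes. Classes are equal when
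they have the same members. A formula of this language is elementary if
it has no class quantifiers. The axioms are:
\begin{itemize}
\item Extensionality, Pairing, Union, Power set and Infinity for sets;
\item comprehension for elementary formulas;
\item Separation and Replacement with respect to classes;
\item $\in$-induction for all formulas;
\item for each standard $n$ and each elementary $\varphi$, with set and
  class parameters, the existence of a class $H$ with
\begin{equation}\label{eq:hier}
H=\{\langle x,a\rangle:a\in\Omega_n\wedge\varphi(x,a,H\res a)\},
\qquad\text{where }H\res a:=\{\langle y,b\rangle\in H:b<a\}.
\end{equation}
\end{itemize}
Adding global choice gives $\NBG$. J\"ager states the last schema for
initial segments of a single notation system $E_0$ for the first
$\varepsilon$-number above the ordinals. By Cantor normal form, these
segments and the orders $\Omega_n$ are definably isomorphic to initial
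segments of one another, so the schemas are equivalent.

\begin{theorem}[J\"ager \cite{jaeger09}]\label{thm:jaeger}
$\OEP$ and $\NBG$ are equiconsistent.
\end{theorem}

The next lemma is Gentzen's argument \cite{gentzen43}. Both it and the
treatment of classes as total predicates in Lemma~\ref{lem:V} follow
J\"ager's lower bound proof. We give the proofs to show that they make no
use of $\oC$.

\begin{lemma}\label{lem:ti}
For each standard $n$, both $\OEPm$ and $\GB$ prove transfinite induction
along $\Omega_n$ for all formulas of their languages.
\end{lemma}
\begin{proof}
For $\Omega_0$ this follows from $\in$-induction. Assume it for
$O=\Omega_n$, and let $A$ be progressive on $\omega^O$. Write $A^*(\sigma)$
for $\forall\tau{<}\sigma\,A(\tau)$, so that $A^*(\sigma)$ implies
$A(\sigma)$. For $a\in O$ let $J(a)$ say that
$A^*(\sigma)\to A^*(\sigma^\frown a)$ whenever $\sigma^\frown a\in\omega^O$.

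We show that $J$ is progressive. Assume $J(b)$ for all $b<a$, assume
$A^*(\sigma)$, and let $\tau<\sigma^\frown a$. If $\tau<\sigma$ then
$A(\tau)$. Otherwise $\tau=\sigma^\frown\rho$, where all entries of the
possibly empty sequence $\rho$ are below $a$. Induction on the length of
$\rho$ gives $A^*(\tau)$, hence $A(\tau)$. This proves $J(a)$.

So $J$ holds throughout $O$. Since $A^*$ holds of the empty sequence,
induction on length gives $A^*(\tau)$, and so $A(\tau)$, for every $\tau$.
\end{proof}

\paragraph{The two models.}
In the first model the sets are all sets and the classes are the definite
operations, with $x$ a member of $f$ when $fx=\top$.

\begin{lemma}\label{lem:V}
$\OEPm$ proves that this structure satisfies each axiom of $\GB$ other
than Replacement. It satisfies Replacement if the unreachable ordinals
are bounded.
\end{lemma}
\begin{proof}
Comprehension and Separation follow from Lemma~\ref{lem:decide}.
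Instances of $\in$-induction translate into instances of $\in$-induction.
The claim about Replacement follows from Theorem~\ref{thm:dich} and
Separation.

For \eqref{eq:hier}, let $t:=\lambda x\lambda a\lambda y.\,[\varphi(x,a,y)]$,
where the class variables are read as operations. Let $P(u)$ say that $u$
is a pair with $\pi_1u\in\Omega_n$. By the recursion theorem take $h$ with
\[hu\simeq P(u)\andthen t\,(\pi_0u)(\pi_1u)
\bigl(\lambda v.\,(P(v)\wedge\pi_1v<\pi_1u)\andthen hv\bigr).\]
If $P(u)$ fails then $hu=\bot$. We show by Lemma~\ref{lem:ti}, by
induction on $a\in\Omega_n$, that $h\langle x,a\rangle$ is a truth value for
all $x$. Suppose this holds for all $b<a$. Then the last argument of $t$
is definite, because its guard admits only pairs whose second component
is below $a$. It represents the class of the pairs $\langle y,b\rangle$
with $b<a$ and $h\langle y,b\rangle=\top$. By Lemma~\ref{lem:decide},
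$h\langle x,a\rangle$ is the truth value of $\varphi$ at $x$, $a$ and that
class. So $h$ is definite and represents a solution of \eqref{eq:hier}.
\end{proof}

For the second model let $\mathcal X_\eta$ be the set of the subsets of
$V_\eta$ that are definable in $V_{\eta+1}$ with parameters from $V_\eta$.

\begin{lemma}\label{lem:Veta}
$\OEPm$ proves that, for unreachable $\eta$, the structure
$(V_\eta,\mathcal X_\eta)$ satisfies each axiom of $\GB$.
\end{lemma}
\begin{proof}
The ordinal $\eta$ is a limit above $\omega$. So the set axioms and
Separation hold, and finitely many parameters can be combined into one.
The $\in$-induction schema is inherited from the ambient theory.
Elementary comprehension holds because class parameters can be replaced
by their definitions. Replacement is Lemma~\ref{lem:bound}.

In $V_\eta$ the definition of $\Omega_n$ gives the set
$\Omega_n\cap V_\eta$, which is well-ordered by Lemma~\ref{lem:ti}.
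Equation~\eqref{eq:hier}, with $\varphi$ evaluated over $V_\eta$, is a
recursion along this set with values in the set $V_{\eta+1}$. Zermelo set
theory proves that it has a unique solution $H\subseteq V_\eta$, namely the
union of the solutions on initial segments. In $V_{\eta+1}$ we can define
$H$ as the unique subset of $V_\eta$ that satisfies the equation, again
replacing class parameters by their definitions. So
$H\in\mathcal X_\eta$.
\end{proof}

\paragraph{Global choice.}
It remains to recover choice in the class theory. We do this by passing
to $L$; see \cite{williams18} for inner models of class theories with
transfinite recursion. Call a class $X\subseteq L$ \emph{amenable} if
$X\cap L_\alpha\in L$ for all $\alpha$. It is enough that this hold for
arbitrarily large $\alpha$.

\begin{lemma}\label{lem:L}
$\GB$ proves that $L$, with the amenable classes, satisfies each axiom of
$\NBG$.
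\end{lemma}
\begin{proof}
Argue in $\GB$. The sets satisfy $\ZF$, so $L$ satisfies $\ZFC$.
Replacement holds with class parameters, and therefore so does the
reflection theorem for the hierarchy $L_\alpha$. That is, given classes
$\bar X\subseteq L$ and finitely many formulas, there are arbitrarily large
limit ordinals $\alpha>\omega$ such that those formulas are absolute between
$(L_\alpha,\in,\bar X\cap L_\alpha)$ and $(L,\in,\bar X)$. Below, $\alpha$ is
always large enough that $L_\alpha$ contains the set parameters.

Let $Y$ be definable over $(L,\in,\bar X)$, where the $\bar X$ are amenable.
If $\alpha$ reflects the definition, then $Y\cap L_\alpha$ is definable over
a structure that belongs to $L$, and so $Y\cap L_\alpha\in L$. This gives
elementary comprehension. It also gives global choice, by the definable
well-order of $L$. Separation is immediate from amenability. If $G$ is an
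amenable function and $a\in L$, then $G[a]$ is a set, so it is included in
some $L_\alpha$. It is amenable by comprehension, and hence belongs to
$L$. The $\in$-induction schema is inherited.

For \eqref{eq:hier}, apply the schema of $\GB$ to the formula
$x\in L\wedge a\in L\wedge\varphi^L$. This gives a class $H\subseteq L$ such
that \eqref{eq:hier} holds in $(L,\in,\bar X,H)$. Let $\alpha$ reflect that
statement. Then $H\cap L_\alpha$ solves the same recursion over the
structure $(L_\alpha,\in,\bar X\cap L_\alpha)$, along the order
$\Omega_n\cap L_\alpha$. The structure and the order belong to $L$, and the
order is a well-order by Lemma~\ref{lem:ti}. So the recursion has a
solution in $L$. Satisfaction in a set is absolute, and a recursion along
a well-order has only one solution. Hence $H\cap L_\alpha\in L$, and $H$ is
amenable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
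The dichotomy is whether or not the unreachable ordinals are bounded.
Lemma~\ref{lem:V} gives (1) in the first case, and Lemma~\ref{lem:Veta}
gives (2) in the second.

To interpret $\GB$, use $(V_\eta,\mathcal X_\eta)$ for the least unreachable
$\eta$ if there is one, and otherwise use the universe with the definite
operations. Composing with Lemma~\ref{lem:L} interprets $\NBG$ in
$\OEPm$. So if $\OEPm$ is consistent then $\NBG$ is, and by
Theorem~\ref{thm:jaeger} so is $\OEP$. The converse holds because $\OEP$
interprets $\OEPm$.
\end{proof}

\section{How much induction is needed}\label{sec:ind}

Let $\Z$ be Zermelo set theory with the axiom of Foundation. We saw in
Section~\ref{sec:sets} that the restricted theory of
Theorem~\ref{thm:restricted} proves $\Z$. For conservativity we expand
models of $\Z$. Application is generated inductively, as in the usual
models of $\OST$ \cite{feferman09,jaeger07}, but we stop after the
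standard finite stages. Saturation makes this enough, as in the theorem
of Barwise and Schlipf on models of arithmetic \cite{bs75}.

\paragraph{Generating application.}
Let $M\models\Z$. Interpret the fourteen constants other than $\omega$ as
distinct natural numbers of $M$, and note that no natural number is a
Kuratowski pair. For a ternary relation $A$ on $M$, let $\Phi(A)(f,x,z)$
hold in the following cases.
\begin{enumerate}
\item $f$ is one of $\ck,\cs,\el,\dis,\ce,\oD,\oS,\oR$, or has the form
  $\langle\cs,u\rangle$, and $z=\langle f,x\rangle$.
\item $f=\langle\ck,u\rangle$ and $z=u$.
\item $f=\langle\langle\cs,u\rangle,v\rangle$, and there are $p,q$ with
  $A(u,x,p)$, $A(v,x,q)$ and $A(p,q,z)$.
\item $f$ is $\langle\el,u\rangle$, $\non$, $\langle\dis,u\rangle$,
  $\langle\oD,u\rangle$, $\oU$ or $\oP$, and $z$ is the value that the
  axioms prescribe. For $\non$ and $\dis$ the arguments must be truth
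  values.
\item $f=\langle\oR,u\rangle$, each $y\in x$ has some $v\in z$ with
  $A(u,y,v)$, and each $v\in z$ has some $y\in x$ with $A(u,y,v)$.
\item $f=\langle\oS,u\rangle$, $z\subseteq x$, $A(u,y,\top)$ for all $y\in z$,
  and $A(u,y,\bot)$ for all $y\in x\setminus z$.
\item $f=\langle\ce,u\rangle$, each $y\in x$ has $A(u,y,\top)$ or
  $A(u,y,\bot)$, and either $z=\top$ and $A(u,y,\top)$ for some $y\in x$, or
  $z=\bot$ and $A(u,y,\bot)$ for all $y\in x$.
\item $f=\oE$, and the condition in (7) holds with $x$ in place of $u$ and
  with $y$ ranging over $M$.
\end{enumerate}
The operator $\Phi$ is monotone. The forms of $f$ in different cases are
disjoint, and if $A$ is single-valued in its last argument then so is
$\Phi(A)$. Put $A_0:=\emptyset$ and $A_{n+1}:=\Phi(A_n)$ for standard $n$.
These relations increase with $n$. Each is single-valued and first-order
definable in $M$.

A computation of standard depth cannot produce a large set. In $M$ let
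$w^{(0)}:=w$ and
$w^{(k+1)}:=w^{(k)}\cup\bigcup w^{(k)}\cup\mathcal P(w^{(k)})$, for standard
$k$.

\begin{lemma}\label{lem:small}
Let $k_0:=0$ and $k_{n+1}:=2k_n+4$. If $f,x,\top,\bot\in w$ and
$A_n(f,x,z)$, then $z\in w^{(k_n)}$.
\end{lemma}
\begin{proof}
We use induction on $n$, for all $w$. The elements of members of
$w^{(k)}$, and the subsets of $w^{(k)}$, belong to $w^{(k+1)}$. It follows
that $z\in w^{(3)}$ in every case other than (3) and (5). In case (3) we
have $u,v\in w^{(4)}$. The induction hypothesis gives first
$p,q\in w^{(4+k_n)}$ and then $z\in w^{(4+2k_n)}$. In case (5), $u$ and the
elements of $x$ belong to $w^{(2)}$. So $z\subseteq w^{(2+k_n)}$, and
$z\in w^{(3+k_n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restricted}]
Every model of $\Z$ has an $\omega$-saturated elementary extension. So it
suffices to expand an $\omega$-saturated $M\models\Z$ to a model of the
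restricted theory. Let $fx=z$ mean that $A_n(f,x,z)$ for some standard
$n$. The axioms for $\ck$ and $\cs$ hold by (1)--(3), and those for $\el$,
$\non$, $\dis$, $\oD$, $\oU$ and $\oP$ by (1) and (4). The set axioms,
including Foundation, hold in $M$.

Suppose that $fy$ is defined for every $y\in a$. Then $M$ omits the type
\[\{y\in a\}\cup\{\neg\exists v\,A_n(f,y,v):n\text{ standard}\}.\]
By saturation this type is not finitely satisfiable. So there is a single
$n$ with $\exists v\,A_n(f,y,v)$ for all $y\in a$. By
Lemma~\ref{lem:small} all these values lie in $w^{(k_n)}$, where
$w:=a\cup\{f,\top,\bot\}$. Since $A_n$ is definable, Separation in $M$ makes
them into a set $z$, and $\oR fa=z$ by (5).

In the same way, if $f$ is definite on $a$, or on all of $M$, then a single
$A_n$ gives all the relevant values. The axiom for $\oS$ follows by
Separation and (6), and the axioms for $\ce$ and $\oE$ by (7) and (8).
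\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Which theorems transfer.}
The models in the second case of the dichotomy have unbounded rank, and
this gives more than relative consistency. The sentences in the next
corollary are, over $\ZF$, the $\Pi_3$ sentences.

\begin{corollary}\label{cor:cons}
Every theorem of $\GB$ of the form
$\forall x\,\exists\alpha\,(x\in V_\alpha\wedge V_\alpha\models\psi(x))$, with
$\psi$ an $\in$-formula, is a theorem of $\OEPm$. So is every $\Sigma_1$ or
$\Pi_1$ sentence provable in $\NBG$.
\end{corollary}
\begin{proof}
In case (1) of Theorem~\ref{thm:main} the sentence holds outright. In case
(2), given $x$, take a model $V_\eta$ that contains $x$. It provides some
$\alpha<\eta$, and it computes $V_\alpha$ and satisfaction in $V_\alpha$
correctly.

A $\Sigma_1$ or $\Pi_1$ theorem of $\NBG$ holds in $L$ provably in $\GB$, by
Lemma~\ref{lem:L}. By L\'evy--Shoenfield absoluteness it is a theorem of
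$\GB$. In both $\GB$ and $\OEPm$ it is equivalent to a sentence of the
form above.
\end{proof}

\paragraph{Large cardinals.}
Theorem~\ref{thm:main} does not survive the addition of arbitrary
first-order axioms. Let $\Inac$ say that every ordinal lies below an
inaccessible cardinal, and let $\AC$ be the axiom of choice for sets.

\begin{proposition}\label{prop:inac}
$\ZFC+\Inac$ proves that $\OEPm+\AC+\Inac$ has a model in which
first-order Replacement fails. Hence $\OEP+\Inac$ proves the consistency
of $\OEPm+\AC+\Inac$.
\end{proposition}
\begin{proof}
Let $\kappa_0<\kappa_1<\cdots$ be the first $\omega$ inaccessibles, with
supremum $\theta$. On $M:=V_\theta$ iterate the operator $\Phi$ of
Section~\ref{sec:ind} transfinitely, up to its least fixed point $A$. This
is single-valued, and we take it as application.

If $f,x\in V_{\kappa_i}$ and $A(f,x,z)$, then $z\in V_{\kappa_i}$. This is
proved by induction on the stage at which the triple enters $A$. In case
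(3) apply the induction hypothesis three times. In case (5), $z$ is the
range of a function from $x$ into $V_{\kappa_i}$, and $\kappa_i$ is
inaccessible. The other cases are immediate.

Now let $f$ be defined on all of $a$, and take $i$ with
$f,a\in V_{\kappa_i}$. The values of $f$ on $a$ lie in $V_{\kappa_i}$, so they
form an element of $M$. The axiom for $\oR$ follows from $A=\Phi(A)$. The
other operational axioms follow from the same equation, since $M$
contains all subsets of its elements. Full $\in$-induction holds because
$M$ is well-founded, and $\AC$ and $\Inac$ hold in $M$. The map
$i\mapsto\kappa_i$ is definable in $M$ and its range is not in $M$.

The last claim follows because $\OEP$ contains $\ZFC$.
\end{proof}

So the choice operator is dispensable for the strength of the pure
theory, but not for the strength of its large cardinal extensions. The
recursion of Section~\ref{sec:rec} shows why. It cannot pass an
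inaccessible, and $\Inac$ asserts that inaccessibles exist without giving
an operation that returns one.

\begin{question}
What is the exact consistency strength of $\OEPm+\AC+\Inac$?
\end{question}

\paragraph{Without power set.}
We used $\oP$ to form the sets of labels and the models $V_\eta$, and
Theorem~\ref{thm:jaeger} is about the theory with $\oP$. We expect that
the recursion can be run with labels from the constructible hierarchy
instead, and that it then yields a class theory without Power set. We
have not proved this, nor the matching upper bound.

\begin{question}
Are $\OST(\oE)$ and its choice-free version equiconsistent?
\end{question}

\end{document}
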